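# Hermitian sums of squares, subnormality and embeddings into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize geometrically the ideals with compact real zero set on which every positive polynomial is a sum of Hermitian squares. We also characterize all ideals whose hereditary identities force a commuting tuple of operators to be subnormal. No smoothness, reducedness or symmetry is assumed. As an application we obtain a necessary and sufficient condition for a generic compact strictly pseudoconvex real algebraic hypersurface to embed into a finite-dimensional sphere.

## 1. Introduction

### 1.1. The problem

Let $\mathcal A=\mathbb C[z,\zeta]$, where $z,\zeta\in\mathbb C^n$, with involution $f^*(z,\zeta)=\overline{f(\bar\zeta,\bar z)}$. Call $f$ *real* if $f=f^*$. Write $f(a)=f(a,\bar a)$, $|f|^2=ff^*$, and $Lf=(\partial^2f/\partial z_j\partial\zeta_k)$ for the Levi matrix. Let $\Sigma_h$ be the cone of finite sums $\sum|p_j|^2$ with $p_j\in\mathbb C[z]$.

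For a commuting tuple $T$ of bounded Hilbert space operators, define $f(T,T^*)$ linearly by $z^\alpha\zeta^\beta\mapsto T^{*\beta}T^\alpha$. The tuple is *subnormal* if it extends to a commuting normal tuple on a larger space.

Fix an ideal $I=I^*$ of $\mathcal A$, with real zero set $X\subset\mathbb C^n$. Putinar and Scheiderer [PS3] study the following properties.

- **(Q)** Every real polynomial that is positive on $X$ lies in $\Sigma_h+I$.
- **(A)** $C-|z|^2\in\Sigma_h+I$ for some $C>0$.
- **(S)** Every commuting tuple with $f(T,T^*)=0$ for all $f\in I$ is subnormal.

We use three of their results [PS3, Propositions 3.2, 3.7, 3.9].

- **(F1)** (A) holds if and only if $X$ is compact and (Q) holds.
- **(F2)** $T$ is subnormal if and only if $(ff^*)(T,T^*)\ge0$ for all $f\in\mathcal A$.
- **(F3)** (Q) implies (S).

The question of when (Q), the *Quillen property*, holds is posed in the fourth of D'Angelo's Hermitian analogues of Hilbert's 17th problem [D].

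### 1.2. Previous results

The sphere has (Q) by Quillen [Q] and Catlin–D'Angelo [CD1], and (S) by Athavale [A]. Catlin and D'Angelo [CD2] extended Quillen's theorem to bundle metrics satisfying a sharp Cauchy–Schwarz inequality, which is a circle-invariant setting. Varolin [V] characterized quotients of squared norms.

D'Angelo asked whether every strictly pseudoconvex algebraic boundary has (Q). Putinar and Scheiderer gave counterexamples [PS1], and showed that a noncircular ellipse has (S) but not (Q) [PS2]. In [PS3] they decided these properties for plane conics. They also characterized the weaker version (Sf) of (S) in which $T$ consists of matrices. Frost [F] gave further necessary conditions for Hermitian sums of squares modulo an ideal, sufficient in a class of examples. To my knowledge no geometric characterization of (Q) or (S) was known, even for smooth plane curves.

A closely related problem is to decide which compact strictly pseudoconvex real algebraic hypersurfaces embed into a sphere. Webster [W] embedded them into indefinite hyperquadrics. Following [HZ, HLX], Huang and Xiao [HX] disproved the conjecture that they always embed into spheres. Those papers provide obstructions and counterexamples, but no criterion for existence.

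### 1.3. New results

Write $a\sim b$ if $f(a,\bar b)=0$ for all $f\in I$. This relation is symmetric, and $X=\{a:a\sim a\}$. For a compact set $K\subset\mathbb C^n$, consider two conditions.

- **(H)** If $a,b\in K$ and $a\sim b$, then $a=b$.
- **(P)** Some real $\rho\in I$ has positive definite Levi matrix at every point of $K$.

The third condition concerns infinity.

- **(∞)** There is a polynomial map $q:\mathbb C^n\to\mathbb C^{m+1}\setminus\{0\}$ for which there are no sequences $a_k\sim b_k$, both tending to infinity, with $[q(a_k)]$ and $[q(b_k)]$ converging to the same point of $\mathbb P^m$.

Thus (∞) says that, in some projective compactification of $\mathbb C^n$, the closure of the relation $\sim$ has no diagonal point at infinity. Let $\widehat E$ denote the polynomial hull of a compact set $E$.

**Theorem 1.** *The ideal $I$ has (S) if and only if $\widehat E$ satisfies (H) and (P) for every compact $E\subset X$.*

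**Theorem 2.** *The following are equivalent.*

1. *$X$ is compact and $I$ has the Quillen property.*
2. *$I$ satisfies (S) and (∞).*
3. *$X$ is compact, $\widehat X$ satisfies (H) and (P), and (∞) holds.*

None of (H), (P), (∞) can be omitted (Section 7).

For hypersurfaces the conditions become explicit. Let $r$ be a real polynomial such that $D=\{r<0\}$ is nonempty and bounded and $dr\ne0$ on $M=\{r=0\}$. The *Segre variety* of a point $b$ is $Q_b=\{z:r(z,\bar b)=0\}$. Write $r=|h_+|^2-|h_-|^2$, where the components of the holomorphic polynomial map $h=(h_+,h_-)$ are linearly independent. Consider the following conditions.

- **(a)** $D$ is strictly pseudoconvex. (This is vacuous if $n=1$.)
- **(b)** $\overline D$ is polynomially convex.
- **(c)** $r(a,\bar b)\neq0$ for all distinct $a,b\in\overline D$.
- **(c′)** $Q_p\cap M=\{p\}$ for all $p\in M$.
- **(d)** $\limsup_{z\to\infty}|h_-(z)|/|h_+(z)|<1$.

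Condition (d) says that $r\ge c|h|^2$ near infinity for some $c>0$. It is the inequality of [V], imposed only at infinity. If $r$ has degree $d$ in $z$, then (d) holds whenever the part $r_{d,d}$ of bidegree $(d,d)$ is positive on $\mathbb C^n\setminus\{0\}$. For $n=1$ this is also necessary.

**Theorem 3.** *The ideal $(r)$ has (S) if and only if (a), (b), (c) hold. It has the Quillen property if and only if (a), (b), (c), (d) hold. For $n\ge2$, conditions (c) and (c′) are equivalent.*

An *embedding of $M$ into a sphere* is a holomorphic embedding of a neighborhood of $M$ into some $\mathbb C^N$ that sends $M$ into the unit sphere.

Let $\mathcal P_d$ be the set of polynomials $r$ as above, of degree $d$ in $z$, that satisfy (a) and have $r_{d,d}>0$ off the origin. It is open in the space of real polynomials of degree at most $d$ in $z$.

**Theorem 4.** *Let $n\ge2$.*

1. *Suppose that $r$ is irreducible and satisfies (d). Then $M$ has a rational embedding into a sphere if and only if (a) and (c′) hold. The embedding can be chosen to embed $D$ properly into the ball.*
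2. *For all $r$ in a dense open subset of $\mathcal P_d$, the following alternative holds. If (c′) holds, then $M$ embeds into a sphere. If (c′) fails, then every holomorphic germ that maps a piece of $M$ into a sphere, of any dimension, is constant. For $d\ge2$ both cases occur on nonempty open sets.*

We do not treat (Q) for noncompact $X$. That case contains the problem of deciding on which noncompact real varieties positive polynomials are ordinary sums of squares.

## 2. The positivity theorem

The main step is the following proposition. Its proof uses weighted peak functions, as in the theory of Bergman kernels and in [CD2], and a contour shift of the kind used in [BBS]. The new point is that the weight belongs to $I$. The exponentially large factor in the asymptotics is then equal to $1$ modulo $I$.

Write $K^*=\{\bar a:a\in K\}$.

**Proposition 5.** *Let $K$ be compact and polynomially convex, and suppose that it satisfies (H) and (P). Let $\Lambda:\mathcal A\to\mathbb C$ be linear, zero on $I$, and nonnegative on $\Sigma_h$. Suppose that for every bounded open $W\supset K\times K^*$ there is a constant $C_W$ with*
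$$|\Lambda(f)|\le C_W\sup_W|f|\qquad(f\in\mathcal A).$$
*Then $\Lambda(g)\ge0$ for every real polynomial $g$ that is nonnegative on $\mathbb C^n$.*

We will use the following identity, valid for any $\rho\in\mathcal A$:
$$\Phi:=\rho(z,\alpha)+\rho(a,\zeta)-\rho(a,\alpha)-\rho(z,\zeta)=-(a-z)^{T}A\,(\alpha-\zeta),\tag{1}$$
where
$$A=\int_0^1\!\!\int_0^1L\rho\big(z+s(a-z),\,\zeta+s'(\alpha-\zeta)\big)\,ds\,ds'.$$

*Proof.* **Step 1: peak functions.** Take $\rho$ as in (P). Choose a bounded open polynomial polyhedron $U\supset K$ on which $\rho$ is plurisubharmonic. Choose $\delta,\kappa>0$ so that $U$ contains the closed $4\delta$-neighborhood of $K$, and so that
$$\operatorname{Re}\big(t^TL\rho(z,\zeta)\bar t\,\big)\ge\kappa|t|^2\qquad(t\in\mathbb C^n)\tag{2}$$
whenever $|z-x|,|\zeta-\bar x|\le4\delta$ for some $x\in K$.

Let $V$ be the closed $\delta$-neighborhood of $K$. Let $0\le\chi\le1$ be smooth, supported in $\{|t|<3\delta\}$, and equal to $1$ on $\{|t|\le2\delta\}$. For $a\in V$ and $\lambda\ge1$ put
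$$e_a(z)=\exp\big(\lambda\rho(z,\bar a)-\tfrac12\lambda\rho(a)\big),\qquad\chi_a(z)=\chi(z-a).$$
By (1) and (2),
$$|e_a(z)|^2e^{-\lambda\rho(z)}\le e^{-\kappa\lambda|z-a|^2}\qquad(|z-a|\le3\delta).\tag{3}$$

Let $u_a$ be the orthogonal projection of $\chi_ae_a$ onto the holomorphic functions in $L^2(U,e^{-\lambda\rho})$. It depends continuously on $a$. The difference $v_a=\chi_ae_a-u_a$ is the minimal solution of $\bar\partial v=e_a\bar\partial\chi_a$. Hörmander's estimate [Hö, Theorem 4.4.2] and (3) give
$$\int_U|v_a|^2e^{-\lambda\rho}\le Ce^{-4\kappa\delta^2\lambda}.\tag{4}$$
Here and below, constants are independent of $a$ and $\lambda$.

The polynomial $m=\pi^{-n}g\det L\rho$ is nonnegative on $V$. With $da$ denoting Lebesgue measure, define
$$G_\lambda(z,\zeta)=\lambda^n\int_Vm(a)\,u_a(z)\overline{u_a(\bar\zeta)}\,da\ \in\ \mathcal O(U\times U^*).\tag{5}$$
This is a positive superposition of Hermitian squares. We show that it converges to $g$ modulo $I$ as $\lambda\to\infty$.

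**Step 2: localization.** Fix $x\in X\cap K$, and put $\gamma=\kappa\delta^2/8$. Since $\rho(x)=0$, there is $0<\eta<\delta/4$ with $|\rho|\le\gamma$ on the ball $B(x,2\eta)$.

If $|a-x|\ge\delta$, then (3) gives $|\chi_ae_a|^2\le e^{-\gamma\lambda}$ on this ball. If $|a-x|<\delta$, then on this ball $\chi_a=1$, the function $v_a$ is holomorphic, and $|e_a|\le e^{\gamma\lambda/2}$. By (4) and the mean value inequality, we have on $B(x,\eta)$
$$|u_a|\le Ce^{-\gamma\lambda/2}\quad(|a-x|\ge\delta),\qquad |u_a-e_a|\le Ce^{-31\gamma\lambda/2}\quad(|a-x|<\delta).$$
Hence, uniformly on $W_x=B(x,\eta)\times B(\bar x,\eta)$,
$$G_\lambda=e^{\lambda\rho(z,\zeta)}b_\lambda+O(\lambda^ne^{-\gamma\lambda}),\tag{6}$$
where
$$b_\lambda(z,\zeta)=\lambda^n\int_{|a-x|<\delta}m(a,\bar a)\,e^{\lambda\Phi(a,\bar a;z,\zeta)}\,da.$$
The function $b_\lambda$ is entire.

**Step 3: $b_\lambda\to g$ uniformly on $W_x$, after shrinking $\eta$.** Fix $(z,\zeta)\in W_x$. In the space $\mathbb C^{2n}$ of the variables $(a,\alpha)$, consider the contours
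$$\Gamma_s=\big\{\big(x+s(z-x)+t,\ \bar x+s(\zeta-\bar x)+\bar t\,\big):|t|\le\delta\big\},\qquad0\le s\le1.$$
The number $b_\lambda(z,\zeta)$ is the integral over $\Gamma_0$ of a holomorphic $2n$-form, whose coefficient is a constant times $\lambda^nm(a,\alpha)e^{\lambda\Phi}$. This form is closed.

When $(z,\zeta)=(x,\bar x)$, we have $\operatorname{Re}\Phi\le-\kappa\delta^2$ on $\partial\Gamma_s$. So for small $\eta$ we have $\operatorname{Re}\Phi\le-\kappa\delta^2/2$ on $\partial\Gamma_s$, for all $s$ and all $(z,\zeta)\in W_x$. By Stokes' theorem we may replace $\Gamma_0$ by $\Gamma_1$, with a uniformly exponentially small error. Thus
$$b_\lambda(z,\zeta)=\lambda^n\int_{|t|<\delta}m(z+t,\zeta+\bar t)\,e^{-\lambda t^TA\bar t}\,dt+o(1),$$
where $A$ is evaluated at $(a,\alpha)=(z+t,\zeta+\bar t)$.

Substitute $t/\sqrt\lambda$ for $t$. By (2), the integrand is dominated by $Ce^{-\kappa|t|^2}$. Therefore, uniformly on $W_x$,
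$$b_\lambda(z,\zeta)\longrightarrow m(z,\zeta)\int_{\mathbb C^n}e^{-t^TL\rho(z,\zeta)\bar t}\,dt=\frac{\pi^nm(z,\zeta)}{\det L\rho(z,\zeta)}=g(z,\zeta).$$

**Step 4: passage to the quotient.** Let $\mathcal F=\mathcal O/I\mathcal O$, a coherent analytic sheaf on $\mathbb C^{2n}$. Its spaces of sections have canonical Fréchet topologies. Convergence in these topologies can be checked on an open cover, and the quotient maps from $\mathcal O$ are continuous [GR, Chapter VIII].

The function $e^{\lambda\rho}-1$ is a holomorphic multiple of $\rho\in I$. So (6) and Step 3 show that $G_\lambda\to g$ in $\mathcal F(W_x)$.

By (H), the support of $\mathcal F$ meets $K\times K^*$ only in the points $(x,\bar x)$ with $x\in X\cap K$. We can therefore choose an open polynomial polyhedron $U'$, with $K\subset U'\subset U$, such that $W=U'\times U'^*$ is covered by the sets $W_x$ and the complement of that support. Then $G_\lambda\to g$ in $\mathcal F(W)$.

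The set $W$ is Stein. By Cartan's Theorem B and the open mapping theorem,
$$\mathcal F(W)=\mathcal O(W)/I\mathcal O(W)$$
as Fréchet spaces. Polynomials are dense in $\mathcal O(W)$, so $\Lambda$ extends continuously to $\mathcal O(W)$. The extension vanishes on $I\mathcal O(W)$, and hence $\Lambda(G_\lambda)\to\Lambda(g)$.

By polynomial approximation, the extension is also nonnegative on $u(z)\overline{u(\bar\zeta)}$ for every $u\in\mathcal O(U')$. So (5) gives $\Lambda(G_\lambda)\ge0$, and therefore $\Lambda(g)\ge0$. ∎

## 3. Proof of Theorem 1

### 3.1. Sufficiency

Let $T$ be a commuting tuple on a Hilbert space $\mathcal H\neq0$ that satisfies the identities in $I$. Let $E$ be its joint approximate point spectrum. This is a nonempty compact set, and $p(E)$ is the approximate point spectrum of $p(T)$ for every $p\in\mathbb C[z]$ [SŻ]. In particular, the spectral radius of $p(T)$ is $\max_E|p|$.

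If $a\in E$, there are unit vectors $\xi_k$ with $(T_j-a_j)\xi_k\to0$ for all $j$. Then $\langle f(T,T^*)\xi_k,\xi_k\rangle\to f(a)$ for every $f\in\mathcal A$. Hence $E\subset X$. Put $K=\widehat E$.

On $B(\mathcal H)$ consider the $2n$ commuting operators
$$\mathsf R_j(Y)=YT_j,\qquad \mathsf L_j(Y)=T_j^*Y.$$
They satisfy $f(T,T^*)=f(\mathsf R,\mathsf L)(\mathrm{id})$. Let $\mathcal B$ be the unital Banach algebra they generate. Suppose a character of $\mathcal B$ sends $(\mathsf R,\mathsf L)$ to $(a,\bar b)$. Then $|p(a)|$ and $|p(b)|$ are at most the spectral radius of $p(T)$, for every $p$. So the joint spectrum of $(\mathsf R,\mathsf L)$ in $\mathcal B$ lies in $K\times K^*$.

The holomorphic functional calculus $\mathcal O(W)\to\mathcal B$ is continuous for every open $W$ containing the joint spectrum. Thus, for each $\xi\in\mathcal H$, the functional $\Lambda(f)=\langle f(T,T^*)\xi,\xi\rangle$ satisfies the hypotheses of Proposition 5. It follows that $(ff^*)(T,T^*)\ge0$ for every $f\in\mathcal A$. By (F2), $T$ is subnormal.

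### 3.2. Two lemmas

Call a linear functional $\Lambda$ on $\mathcal A$ *admissible* if $\Lambda(I)=0$, $\Lambda\ge0$ on $\Sigma_h$, and there is a constant $C$ with
$$\Lambda(|z_jp|^2)\le C\Lambda(|p|^2)\qquad(p\in\mathbb C[z],\ 1\le j\le n).$$

**Lemma 6.** *Assume (S).*

1. *Every admissible functional is integration against a compactly supported positive measure on $\mathbb C^n$.*
2. *If $\Lambda$ is a pointwise limit of admissible functionals and $\Lambda(1)=0$, then $\Lambda=0$.*

*Proof.* Form the Hilbert space associated with the semi-inner product $\langle p_1,p_2\rangle=\Lambda(p_1p_2^*)$ on $\mathbb C[z]$. Multiplication by the coordinates gives a bounded commuting tuple $T$ with
$$\langle f(T,T^*)p_1,p_2\rangle=\Lambda(fp_1p_2^*).$$
So $T$ satisfies the identities in $I$ and is subnormal. The spectral measure of a normal extension, evaluated at the vector $1$, represents $\Lambda$.

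In part 2 it follows that $\Lambda(ff^*)\ge0$ for all $f\in\mathcal A$. The Cauchy–Schwarz inequality gives $|\Lambda(f)|^2\le\Lambda(1)\Lambda(ff^*)=0$. ∎

**Lemma 7.** *For every probability measure $\sigma$ on $\widehat E$ there is a probability measure $\mu$ on $E$ with $\int s\,d\sigma\le\int s\,d\mu$ for all $s\in\Sigma_h$.*

*Proof.* For $s\in\Sigma_h$ we have $\max_{\widehat E}s=\max_Es$. So the convex cone $\{s|_E-\int s\,d\sigma:s\in\Sigma_h\}$ misses the open cone of negative functions in $C(E,\mathbb R)$. A separating functional, suitably normalized, is the required measure. ∎

### 3.3. Necessity

Assume (S). Let $E\subset X$ be compact and nonempty, and put $K=\widehat E$.

**Condition (H).** Suppose $a\sim b$ for distinct $a,b\in K$. Lemma 7 gives a positive measure $\mu$ on $E$ with $|p(a)|^2+|p(b)|^2\le\int|p|^2d\mu$ for all $p\in\mathbb C[z]$. Put
$$\Lambda(f)=\int f\,d\mu+\tfrac12\big(f(a,\bar b)+f(b,\bar a)\big).$$
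Then $\Lambda(I)=0$ and
$$\tfrac12\int|p|^2d\mu\le\Lambda(|p|^2)\le\tfrac32\int|p|^2d\mu,$$
so $\Lambda$ is admissible. By Lemma 6 there are a ball $B$ and a constant $C$ with
$$|f(a,\bar b)+f(b,\bar a)|\le C\sup_{z\in B}|f(z,\bar z)|.$$
This inequality extends to entire functions $f$.

Choose an affine holomorphic function $\ell$ with $\ell(a)=1$ and $\ell(b)=0$, and take $f=e^{k(\ell-\ell^*)}$. The inequality becomes $e^k+e^{-k}\le C$ for all $k$, a contradiction.

**Condition (P).** The argument uses duality with positive currents, as in [DS], and a Dirichlet-type norm, as in [R].

Suppose (P) fails. In the space of continuous Hermitian matrix functions on $K$, the subspace $\{L\rho|_K:\rho\in I\text{ real}\}$ misses the open cone of positive definite functions. By Hahn–Banach there is a positive functional $\tau$ that vanishes on this subspace and satisfies $\tau(\mathrm{Id})=1$. Extend $\tau$ complex linearly and put $\Lambda(f)=\tau(Lf)$. Then
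$$\Lambda(I)=0,\qquad \Lambda|_{\Sigma_h}\ge0,\qquad\Lambda(1)=0,\qquad\Lambda(|z|^2)=1.$$

Let $\sigma$ be the probability measure $\varphi\mapsto\tau(\varphi\,\mathrm{Id})$, and take $\mu$ from Lemma 7. The matrix inequality
$$L|z_jp|^2\le2|z_j|^2L|p|^2+2|p|^2\,\mathrm{Id}$$
gives
$$\Lambda(|z_jp|^2)\le C\Lambda(|p|^2)+2\int|p|^2d\mu.$$
So $\Lambda+\varepsilon\mu$ is admissible for every $\varepsilon>0$. Lemma 6(2) gives $\Lambda=0$, a contradiction. ∎

## 4. Proof of Theorem 2

For real polynomials, write $f\preceq g$ if $g-f\in\Sigma_h+I$. This relation is preserved under multiplication by elements of $\Sigma_h$.

We use Quillen's theorem [Q, CD1] in the following form. If a real form $F(w,\bar w)$ of bidegree $(e,e)$ is positive off the origin, then $|w|^{2l}F$ has a positive definite coefficient matrix for all large $l$.

**Lemma 8.** *If (∞) holds, there are $u\in1+\Sigma_h$ and $C>0$ with $|z_j|^2u\preceq Cu$ for all $j$.*

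*Proof.* Take $q$ as in (∞). Its components generate the unit ideal. So for large $k$, the span of the products $q_iz^\alpha$ with $|\alpha|\le k$ contains $1,z_1,\dots,z_n$. Choose a basis $1,w_1,\dots,w_N$ of this span with $w_j=z_j$ for $j\le n$. Let
$$J=\{F\in\mathbb C[w,\omega]:F(w(z),w^*(\zeta))\in I\}.$$
The complex zero set $V(J)$ consists of the points $(w(a),\overline{w(b)})$ with $a\sim b$.

We claim that its closure in $\mathbb P^N\times\mathbb P^N$ contains no point $(y,\bar y)$ with $y$ at infinity. Otherwise there are $a_i\sim b_i$, tending to infinity, such that $[1:w(a_i)]$ and $[1:w(b_i)]$ have the same limit. Up to a linear embedding, $[1:w]$ is the Segre product of $[q]$ and $[z^\alpha]_{|\alpha|\le k}$. So $[q(a_i)]$ and $[q(b_i)]$ have the same limit, contrary to (∞).

The Euclidean and Zariski closures of $V(J)$ coincide. Hence, for each $y$ at infinity, some bihomogeneous form $F_y$ vanishes on $V(J)$ but not at $(y,\bar y)$. After replacing $F_y$ by a power, its dehomogenization lies in $J$.

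By compactness, finitely many of the forms $F_yF_y^*$ have no common zero on the diagonal at infinity. Equalize their degrees using powers of $\sum_{j=0}^Nw_j\omega_j$, add them, and dehomogenize. This gives a real $F\in J$, of degree $e$ in $w$, whose part of bidegree $(e,e)$ is positive off the origin.

Multiply $F$ by a large power of $|w|^2$. By Quillen's theorem we may now assume that $F$ has degree $d\ge1$ in $w$, and that the block of bidegree $(d,d)$ in its coefficient matrix is positive definite.

Put $s_k=\sum_{|\alpha|\le k}|w^\alpha|^2$. For small $\varepsilon>0$ and large $C'$, the coefficient matrix of $F+C's_{d-1}-\varepsilon s_d$ is positive semidefinite, by the Schur complement criterion. Substituting $w=w(z)$, we get
$$|z_j|^2s_{d-1}\preceq s_d\preceq(C'/\varepsilon)\,s_{d-1}.$$
Take $u=s_{d-1}$. ∎

*Proof of Theorem 2.* Condition (∞) implies that $X$ is compact, as one sees by taking $a_k=b_k\in X$. So (2) and (3) are equivalent by Theorem 1.

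Assume (1). Then (S) holds by (F3). By (F1), there is a holomorphic polynomial map $P$ with $|z|^2+|P|^2-C\in I$. Put $q=(1,z,P)$. Then $\langle q(a),q(b)\rangle=1+C$ whenever $a\sim b$. So the lines $[q(a)]$ and $[q(b)]$ become orthogonal as $a,b\to\infty$. This proves (∞), and hence (2).

Assume (2), and take $u$ and $C$ from Lemma 8. The set of $p\in\mathbb C[z]$ such that $|p|^2u\preceq C_pu$ for some $C_p$ is closed under products. It is closed under sums by the parallelogram identity. It is therefore all of $\mathbb C[z]$.

We have $|p|^2\preceq|p|^2u$, and every real polynomial is a difference of two elements of $\Sigma_h$. So $u$ is an order unit: each real $f$ satisfies $-C_fu\preceq f\preceq C_fu$ for some $C_f$.

Suppose (A) fails. Then $1$ is not an order unit. In other words, $1$ is not an algebraic interior point of the cone $\{f\succeq0\}$, while $u$ is one. By Hahn–Banach there is a functional $\Lambda$, nonnegative on this cone, with $\Lambda(1)=0$ and $\Lambda(u)=1$. Its complex linear extension vanishes on $I$.

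For $\varepsilon>0$ put $\Lambda_\varepsilon(f)=\Lambda((1+\varepsilon u)f)$. This functional is admissible, because
$$|z_j|^2(1+\varepsilon u)\preceq(1+\varepsilon)Cu\preceq\frac{(1+\varepsilon)C}{\varepsilon}\,(1+\varepsilon u).$$
Lemma 6(2) gives $\Lambda=0$, a contradiction. So (A) holds, and (1) follows from (F1). ∎

## 5. Proof of Theorem 3

Here $I=(r)$ and $X=M$. The maximum principle gives $\overline D\subset\widehat M$.

**(a), (b), (c) imply (S).** By (b), $\widehat M=\overline D$. Then (c) is condition (H).

A bounded, smooth, strictly pseudoconvex open set has a smooth defining function that is strictly plurisubharmonic near its closure. Write this function as $r\varphi$ with $\varphi$ smooth. Approximating $\varphi$ in $C^2(\overline D)$ by a real polynomial $s$, we obtain
$$L(rs)>0\quad\text{on }\overline D.\tag{7}$$
This is (P), so Theorem 1 applies. Note that (7) uses only (a).

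**(S) implies (a), (b), (c).** By (P), some $\rho=rs$ is strictly plurisubharmonic near $\widehat M$. In a polynomial polyhedron containing $\widehat M$, the plurisubharmonic and polynomial hulls of $M$ agree [Hö, Theorem 4.3.4]. Hence $\rho\le0$ on $\widehat M$.

The strong maximum principle gives $\rho<0$ on $D$, and Hopf's lemma gives $s>0$ on $M$. This proves (a). It also shows that $\widehat M$ misses an exterior collar of $M$.

Therefore $\widehat M\setminus\overline D$ is open and closed in $\widehat M$. By the Oka–Weil theorem, its characteristic function is a uniform limit of polynomials on $\widehat M$. That function vanishes on $M$, so it vanishes on $\widehat M$. This proves (b), and (H) then gives (c).

**(∞) is equivalent to (d).** Write $r(a,\bar b)=\beta(h(a),h(b))$, where $\beta$ is a nondegenerate Hermitian form. The map $h$ has no zeros, since $r=dr=0$ at any zero of $h$.

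If (d) holds, no limit of $[h(z)]$ at infinity is $\beta$-isotropic. So (∞) holds with $q=h$.

Suppose (d) fails. Choose $z_k\to\infty$ with $r(z_k)/|h(z_k)|^2\to0$. Let $q$ be any polynomial map without zeros. Let $Y$ be the closure of the image of
$$z\mapsto\big([1:z],[q(z)],[h(z)]\big)$$
in the product of the three projective spaces. It is an irreducible projective compactification of $\mathbb C^n$, to which $[q]$ and $[h]$ extend. We may assume $z_k\to y\in Y\setminus\mathbb C^n$.

Let $Y^*$ be the conjugate variety. The equation $\beta(h(y_1),h(y_2))=0$ defines a subvariety $H\subset Y\times Y^*$ of pure codimension one, and $(y,\bar y)\in H$.

A component of $H$ lying outside $\mathbb C^n\times\mathbb C^n$ would, for dimension reasons, have the form $Y_1\times Y^*$ or $Y\times Y_1^*$. Some nonzero vector would then be $\beta$-orthogonal to every $h(z)$. This is impossible, since the vectors $h(z)$ span the whole space.

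So $H$ is the closure of its affine part. Hence there are $a_k\sim b_k$ both converging to $y$, and $q$ does not satisfy (∞). Since $q$ was arbitrary, (∞) fails. The assertion about the Quillen property now follows from Theorem 2.

**(c′) implies (c) when $n\ge2$.** Let $p\in M$. Each irreducible component of $Q_p$, with $p$ removed, is connected and unbounded. By (c′), $r$ has no zero on it. Hence
$$r>0\quad\text{on }Q_p\setminus\{p\}.\tag{8}$$
If $b\in D$, then (8) and symmetry show that $Q_b$ misses $M$. The components of $Q_b$ are unbounded, so $r>0$ on $Q_b$. This proves (c). The converse is immediate. ∎

## 6. Proof of Theorem 4

Suppose $r$ is irreducible. Then every nonempty open piece of $M$ is Zariski dense in the complex hypersurface $\{r(z,\zeta)=0\}$. So if a rational map $F$ sends such a piece into the unit sphere, then
$$\langle F(a),F(b)\rangle=1\quad\text{whenever $a\sim b$ and $F$ is regular at $a$ and $b$.}\tag{9}$$
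If in addition $a,b\in M$, then $F(a)$ and $F(b)$ are unit vectors, so $F(a)=F(b)$.

### 6.1. Part 1: necessity

Let $F$ be a rational embedding. Condition (c′) follows from (9).

Near $M$ we have $|F|^2-1=rs$ with $s$ real analytic. For a complex tangent vector $v$ this gives $|dF(v)|^2=s\cdot v^T(Lr)\bar v$. So the Levi form of $r$ has no nonzero null vector in the complex tangent space.

Apply (1) to $r$, with $(z,\zeta)=(p,\bar p)$, $\alpha=\bar a$, and $a\in Q_p$ tending to $p$. Together with (8), this shows that the Levi form is nonnegative on the complex tangent space at $p$. Hence (a) holds.

### 6.2. Part 1: sufficiency

Assume (a), (c′) and (d). Then (c) holds. We adjoin a denominator that makes $\overline D$ polynomially convex, and then apply Theorem 2.

Write $r_b(z)=r(z,\bar b)$. Choose one point $b_i$ in each component of $D$, and put $\Delta=\prod_ir_{b_i}$. By (c), $\Delta$ has no zero on $\overline D$. Identify $\{\Delta\ne0\}$ with
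$$Z=\{(z,t)\in\mathbb C^{n+1}:t\Delta(z)=1\}.$$
Let $I'$ be the ideal generated by $r$, $t\Delta-1$ and $(t\Delta-1)^*$. Its real zero set is $M\subset Z$. The polynomial hull $K$ of this set in $\mathbb C^{n+1}$ satisfies $\overline D\subset K\subset Z$.

**Claim: $K=\overline D$.** We use Oka's continuity argument. Let $\mathcal B$ be the closure of $\mathbb C[z,t]$ in $C(M)$. Its maximal ideal space is $K$.

The set of $b\in D$ for which $r_b$ is invertible in $\mathcal B$ is open and contains every $b_i$. It is closed in $D$, because $b\mapsto1/r_b\in C(M)$ is continuous by (c). So it is all of $D$. Thus $K\cap Q_b=\emptyset$ for every $b\in D$.

Let $\nu$ be the outer unit normal at $p\in M$. Uniformly in $p$,
$$r\big(p+\varepsilon\nu,\ \overline{p+\theta\nu}\big)=\tfrac12|\nabla r(p)|\,(\varepsilon+\bar\theta)+O(\varepsilon^2+|\theta|^2).$$
For small $\varepsilon>0$ this vanishes at some $\theta=-\varepsilon+O(\varepsilon^2)$, and then $p+\theta\nu\in D$. So the varieties $Q_b$ with $b\in D$ cover an exterior collar of $M$, and $K$ misses that collar. The Oka–Weil argument of Section 5 now gives $K=\overline D$.

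Next we verify the three conditions for $I'$. Condition (H) follows from (c). Condition (P) holds with $\rho=rs+|t\Delta-1|^2$, where $s$ is as in (7).

For (∞), take $q=h(z)\otimes(1,z)$. Suppose two related sequences in $Z$ tend to infinity and have the same limit under $[q]$. Their $z$-coordinates $a_k,b_k$ then have a common limit in $\mathbb P^n$, and $[h(a_k)]$ and $[h(b_k)]$ have a common limit too. By (d), the first limit is a point $a\in\mathbb C^n$. Then $r(a)=0$, so $\Delta(a)\ne0$. The sequences are therefore bounded in $Z$, a contradiction.

By Theorem 2 and (F1), there is a polynomial map $P(z,t)$ with $|z|^2+|t|^2+|P|^2-C\in I'$. The rational map
$$F(z)=C^{-1/2}\big(z,\ 1/\Delta(z),\ P(z,1/\Delta(z))\big)$$
embeds a neighborhood of $\overline D$ and sends $M$ into the unit sphere. By the maximum principle it maps $D$ properly into the ball. ∎

### 6.3. Rationality of local maps

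Let $R(Z,\Xi)$ be the bihomogenization of $r$ of bidegree $(d,d)$, where $Z,\Xi\in\mathbb C^{n+1}$. Call $r$ *general* if it is irreducible and, for some $\Xi$, the $n+1$ forms $\partial R/\partial\Xi_j(\,\cdot\,,\Xi)$ have no common zero in $\mathbb P^n$.

This is a Zariski open condition on the coefficients. It holds for $R=\sum Z_j^d\Xi_j^d$. So general polynomials form a dense open subset of $\mathcal P_d$.

**Lemma 9.** *Let $r\in\mathcal P_d$ be general. Then $Q_b$ is smooth and connected for all $b$ outside a proper algebraic subset. Moreover, every holomorphic germ $F$ that maps a piece of $M$ into a sphere is rational.*

*Proof.* Let $\Omega\subset\mathbb P^n$ be the nonempty Zariski open set of points $[\Xi]$ as in the definition. At every zero of $R$ in $\mathbb P^n\times\Omega$, the differential of $R$ in the second factor is nonzero. So for every smooth locally closed subvariety $S\subset\mathbb P^n$, the equation $R=0$ cuts $S\times\Omega$ transversally.

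Apply generic smoothness to the projection onto $\Omega$. It follows that, for $b$ outside a proper algebraic subset, the projective closure of $Q_b$ is a smooth hypersurface transversal to all strata of any given algebraic Whitney stratification of $\mathbb P^n$. Since $n\ge2$, this hypersurface is irreducible. This proves the first assertion.

By Huang's theorem [Hu], a holomorphic map between strictly pseudoconvex real algebraic hypersurfaces in $\mathbb C^n$ and $\mathbb C^N$, with $N\ge n\ge2$, is algebraic. We may enlarge $N$, so $F$ is algebraic. Hence $F$ continues along every path in $\mathbb P^n\setminus B$, for some hypersurface $B$ containing the hyperplane at infinity.

We use the Zariski–Lefschetz theorem [GM, Part II, §§1.2 and 5.1]. If a smooth hypersurface $Q$ is transversal to a Whitney stratification of $(\mathbb P^n,B)$ and $n\ge2$, then $Q\setminus B$ is connected and $\pi_1(Q\setminus B)\to\pi_1(\mathbb P^n\setminus B)$ is onto. By the first part of the proof, this applies to $Q_b$ for generic $b$.

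We finish with the monodromy argument of [HLX]. Choose a small ball $O$, centered on $M$ and disjoint from $B$, such that $\langle F(a),F(b)\rangle=1$ for all $a\sim b$ in $O$. Let $F_1$ be any branch of $F$ on $O$.

Fix a generic $b\in O$ and a point $a\in Q_b\cap O$. A loop at $a$ that takes $F$ to $F_1$ can be chosen inside $Q_b\setminus B$. Continuation along it gives $\langle F_1(a),F(b)\rangle=1$. Pairs with generic $b$ are dense among the related pairs in $O$, since $dr\neq0$. So this identity holds for all $a\sim b$ in $O$.

Repeating the argument in the second variable gives $\langle F_1(a),F_1(b)\rangle=1$. Taking $a=b\in M$, we find $|F_1(a)-F(a)|^2=0$. So $F_1=F$. A single-valued algebraic map is rational. ∎

### 6.4. Part 2

Define
$$\mathcal E=\{r\in\mathcal P_d:\text{(c′) holds}\},\qquad \mathcal N=\{r\in\mathcal P_d:Q_p\cap D\ne\emptyset\text{ for some }p\in M\}.$$
These sets are disjoint by (8). The set $\mathcal N$ is open by Hurwitz's theorem.

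The set $\mathcal E$ is also open. Otherwise there are $r_k\to r\in\mathcal E$ and distinct zeros $a_k,b_k$ of $r_k$ with $r_k(a_k,\bar b_k)=0$. After passing to a subsequence, (c′) forces $a_k$ and $b_k$ to converge to the same point $p\in M$. Any limit of $(a_k-b_k)/|a_k-b_k|$ is a complex tangent vector at $p$. By (1) it is a null vector of the Levi form, contradicting (a).

The union $\mathcal E\cup\mathcal N$ is dense. Indeed, suppose $a\sim b$ for distinct $a,b\in M$. Choose an affine holomorphic $\ell$ with $\ell(b)=0\ne\ell(a)$. Then $r-\varepsilon|\ell|^2\in\mathcal N$ for small $\varepsilon>0$.

The dense open set in the theorem is the set of general elements of $\mathcal E\cup\mathcal N$. For those in $\mathcal E$, part 1 gives an embedding.

Let $r\in\mathcal N$ be general, and let $F$ be a germ mapping a piece of $M$ into a sphere. By Lemma 9, $F$ is rational. The set $M'$ of points $p\in M$ with $Q_p\cap D\ne\emptyset$ is nonempty and open in $M$. For $p$ in a dense subset of $M'$, the map $F$ is regular at $p$ and $Q_p$ is smooth and connected.

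For such $p$, let $Q_p^\circ$ be $Q_p$ with the poles of $F$ removed. The function $r$ takes both signs on $Q_p^\circ$. So $M\cap Q_p^\circ$ disconnects this connected complex manifold, and cannot lie in a proper analytic subset. By (9), $F=F(p)$ on $M\cap Q_p^\circ$. Hence $F$ is constant on $Q_p^\circ$.

Thus $dF$ annihilates the complex tangent spaces along an open piece of $M$. By (a), complex tangent vector fields and their brackets span $TM$. So $F$ is locally constant on that piece, and therefore constant.

Finally, let $d\ge2$ and consider
$$r_t=(|z|^2-1)(1+t|z|^2)^{d-1}\in\mathcal P_d\qquad(t>0).$$
Here $a\sim b$ means that $\langle a,b\rangle\in\{1,-1/t\}$. So $r_t\in\mathcal E$ for $t<1$ and $r_t\in\mathcal N$ for $t>1$. Both sets are therefore nonempty. ∎

## 7. Examples and consequences

**The three conditions are independent.** Take $n=1$.

- A noncircular ellipse satisfies (P) with $\rho=r$, and satisfies (H) by (1). It fails (∞), since $r$ has degree $2$ in $z$ and no term $|z|^4$.
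- The ideal generated by $(|z|^2-1)(|z|^2+\frac14)$ satisfies (P) by (7), and satisfies (∞). It fails (H), since $\frac12\sim-\frac12$.
- The ideal $(z\zeta-1)\cdot(z,\zeta)$ of the circle together with its center satisfies (H) and (∞). It fails (P) by the maximum principle.

**Polynomial and rational embeddings differ.** In $\mathbb C^2$ let
$$r=|z_1|^4+|z_1z_2|^2-3|z_1|^2+1.$$
The map $3^{-1/2}(z_1,1/z_1,z_2)$ embeds $M$ into a sphere, and (a), (c), (d) hold. But $\overline D\cap\{z_2=0\}$ is an annulus, so (b) fails. Hence $(r)$ has neither (Q) nor (S).

**Quartics near the sphere.** Let $n\ge2$, and perturb $(|z|^2-1)(1+t|z|^2)$ slightly within $\mathcal P_2$. The resulting hypersurfaces are strictly convex. If $0<t<1$, all of them have the Quillen property, and so embed into spheres by polynomial maps. If $t>1$, the general one has no open piece that embeds into any sphere.

**Inequalities.** Let $S$ be the semiring generated by $\Sigma_h$ and real polynomials $f_1,\dots,f_k$. Then $S$ is archimedean if and only if the ideal $(f_j-|t_j|^2:1\le j\le k)$ on $\mathbb C^{n+k}$ has (A). Theorem 2 therefore also characterizes these archimedean semirings.

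In one direction, replace $f_j$ by $|t_j|^2$ in a representation of $C-|z|^2-\sum f_j$ as an element of $S$. In the other, average the identity (A) over rotations of the $t_j$ and replace $|t_j|^2$ by $f_j$. This gives $C-|z|^2\in S$, which suffices by [PS3, Lemma 6.3].
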